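# A Short Proof of the Limits of Community Recovery in Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the generalized censored block model, two hidden communities are to be recovered from noisy measurements of randomly sampled groups of $d$ nodes. Ahn, Lee and Suh determined the number of measurements needed for exact recovery, for both homogeneity and parity measurements. We give a short, self-contained proof of their results. The main simplification is in the converse: since each measurement involves only $d$ nodes, Hölder's inequality lets us treat the nodes as independent at the cost of an exponent $1/d$. The proof covers the noiseless and noisy cases, and shows that the error probability tends to one below the threshold for fixed $d$. For parity measurements with growing $d$, it also yields the sharp threshold that Ahn, Lee and Suh conjectured.

## I. Introduction

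Community recovery asks for a hidden partition of $n$ objects, given noisy information about small groups of them. In the stochastic block model (SBM) and the censored block model (CBM), these groups are pairs. Larger groups occur in subspace clustering, where one tests whether several points lie near a common subspace. They also occur in channel coding, where a coded bit is the parity of several message bits.

Ahn, Lee and Suh [1] captured both settings in the generalized censored block model and found its information-theoretic limits. Below these limits, each node has probability much larger than $1/n$ of fitting the data at least as well after its label is flipped. The difficulty is to conclude that some node actually does so, because nodes share measurements and these events are dependent. We show that a single inequality settles this point.

### A. Main contributions

Let $\theta$ be the noise rate and $\kappa=(\sqrt{1-\theta}-\sqrt\theta)^2$. We prove that the limits on the expected number of measurements are:

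- (homogeneity, fixed $d$) $\frac{2^{d-2}}{d}\cdot\frac{n\log n}{\kappa}$;
- (parity, fixed $d$) $\frac1d\cdot\frac{n\log n}{\kappa}$;
- (parity, any $2\le d\le n/2$) $\max\left\{\frac1d\cdot\frac{n\log n}{\kappa},\ \frac{n}{1-H(\theta)}\right\}$.

The first two are Theorems 1 and 2 of [1]. The third is proved there up to constant factors (Theorem 3) and conjectured in this exact form. Table I compares the proofs. Our proof of the first limit consists of Sec. IV and the appendix, and uses only textbook inequalities.

**Table I. Comparison of the proofs.**

| Step | In [1] | Here |
|---|---|---|
| Dependence among nodes | Deletion within a set of $\Theta(n/\log^7 n)$ nodes, then conditioning on its outcome | Hölder's inequality (Lemma 2) |
| Error probability at one node | Reverse Chernoff bound and a truncated sum over degrees | Jensen's inequality, applied to the identity that also gives the upper bound (Lemma 1) |
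| Counting, homogeneity | A two-index formula with four sums, and a lemma estimating it | The one-index bound (3) |
| Counting, parity | One argument for fixed $d$ and three lemmas for growing $d$ | One pairing argument (Lemma 3) |

### B. Related work

*1) The $d=2$ case:* The CBM threshold is due to [2], [3]. Converses for block models usually handle dependence in one of two ways. One restricts attention to a small set of nodes with few internal edges [4]. The other estimates the second moment of the number of ambiguous nodes [5]. We keep their obstruction, a node whose label can be flipped, but need neither device.

*2) The homogeneity measurement case:* The closest work is [1]. Our achievability proof keeps its union bound and its convexity estimate, and shortens the counting between them. An efficient algorithm attaining the limit appears in [6]. Yuan, Zhao and Zhao [7] treat asymmetric noise with random labels. Their converse combines node deletion, Stirling's formula and Chebyshev's inequality. Thresholds for the hypergraph SBM are given in [8], [9].

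*3) The parity measurement case:* Kim and Chung [10] extend the fixed-$d$ limit to mixtures of bounded degrees and noise rates. For a related code ensemble, sparse random generator matrices are known to achieve the capacity of the binary symmetric channel [11].

*4) Sources of the tools:* Lemma 2 is a special case of Finner's inequality [12], and its form for events is the read-$k$ bound of [13]. The inequality also appears in an analysis of majority dynamics on the SBM [14]. We do not know of an earlier use in a converse for exact recovery. The change of measure in Lemma 1 is classical [15] and was used for community recovery in [16]. Sec. VI uses the likelihood-ratio threshold arguments of Shannon [17] and of Verdú and Han [18]. We prove everything we need from these sources.

### C. Paper organization

Sec. II describes the model and Sec. III states the three theorems. They are proved in Secs. IV, V and VI, and Sec. VII concludes. The appendix proves Lemmas 1 and 2.

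### D. Notations

Logarithms are natural, except that the binary entropy $H(\cdot)$ is measured in bits. We write $[n]=\{1,\dots,n\}$, and $\oplus$ for addition modulo 2. For $x\in\{0,1\}^n$, $|x|$ is its number of ones and $\bar x$ is its complement. The $i$th unit vector is $e_i$. All limits are as $n\to\infty$.

## II. Generalized censored block models

Let $x\in\{0,1\}^n$ be the hidden vector of labels. For each $d$-set $E\subset[n]$, define $f_E(x)$ in one of two ways:

- *homogeneity:* $f_E(x)=1$ if $x$ is constant on $E$, and $f_E(x)=0$ otherwise;
- *parity:* $f_E(x)=\bigoplus_{i\in E}x_i$.

Each $E$ is sampled with probability $p$, and a sampled value is flipped with probability $\theta\in[0,1/2)$. Thus the observation $Y=(Y_E)_E$ has independent coordinates
$$
Y_E=\begin{cases} f_E(x)&\text{with probability } p(1-\theta),\\ f_E(x)\oplus1&\text{with probability } p\theta,\\ *\ \text{(not sampled)}&\text{with probability } 1-p.\end{cases}
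$$
We write $P_x$ for its law and $\mathbb E_x$ for the corresponding expectation. The *sample complexity* is $m=p\binom nd$. As in [1], a possibly randomized decoder $\psi$ is judged by its worst-case error probability
$$
P_e(\psi)=\max_{x\in\{0,1\}^n}P_x\big(\psi(Y)\notin\{x,\bar x\}\big).
$$
Throughout, $\kappa=(\sqrt{1-\theta}-\sqrt\theta)^2=1-2\sqrt{\theta(1-\theta)}$.

## III. Main results

### A. The homogeneity measurement case

**Theorem 1.** *Let $d\ge2$ and $\epsilon>0$ be fixed. For homogeneity measurements,*
$$
\inf_\psi P_e(\psi)\to
\begin{cases}
0&\text{if } m\ge(1+\epsilon)\dfrac{2^{d-2}}{d}\dfrac{n\log n}{\kappa},\\[2mm]
1&\text{if } m\le(1-\epsilon)\dfrac{2^{d-2}}{d}\dfrac{n\log n}{\kappa}.
\end{cases}
$$

*Proof:* See Sec. IV. ∎

This contains Theorem 1 of [1], whose converse asserts that the error probability does not tend to zero. Our proof makes no assumption on whether $n$ or $d$ is even. Here and in Theorem 2, it also allows $\theta$ to depend on $n$.

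### B. The parity measurement case

**Theorem 2.** *Let $d\ge2$ and $\epsilon>0$ be fixed. For parity measurements,*
$$
\inf_\psi P_e(\psi)\to
\begin{cases}
0&\text{if } m\ge(1+\epsilon)\dfrac{n\log n}{d\kappa},\\[2mm]
1&\text{if } m\le(1-\epsilon)\dfrac{n\log n}{d\kappa}.
\end{cases}
$$

*Proof:* See Sec. V. ∎

This contains Theorem 2 of [1]. (The factor $1+\epsilon$ in the converse stated there is a misprint for the $1-\epsilon$ used in its proof.) When $d$ grows, the capacity of the binary symmetric channel imposes a second constraint.

**Theorem 3.** *Let $\theta$ and $\epsilon>0$ be fixed, and let $d=d(n)$ satisfy $2\le d\le n/2$. For parity measurements:*

- *(upper bound) $\inf_\psi P_e(\psi)\to0$ if $m\ge(1+\epsilon)\max\left\{\frac{n\log n}{d\kappa},\frac n{1-H(\theta)}\right\}$;*
- *(lower bound) $\liminf_n\inf_\psi P_e(\psi)\ge\frac12$ if $m\le\max\left\{(1-\epsilon)\frac{n\log n}{d\kappa},\frac n{1-H(\theta)}\right\}$.*

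*Proof:* See Sec. VI. ∎

Theorem 3 of [1] has the same condition in its lower bound. Its upper bound requires $m\ge(1+\epsilon)\max\left\{\frac52\frac{n\log n}{d\kappa},\frac{5n\log2}{\kappa}\right\}$. That condition implies ours, because Pinsker's inequality gives $(1-H(\theta))\log2\ge(1-2\theta)^2/2\ge\kappa/2$.

## IV. Proof of Theorem 1

We begin with definitions and two lemmas that apply to both measurements and to every $d$.

For $y\in\{0,1\}^n$, let $\mathsf d_H(y)$ be the number of sampled sets $E$ with $Y_E\ne f_E(y)$. As a function of $y$, the likelihood is proportional to $(\theta/(1-\theta))^{\mathsf d_H(y)}$, with $0^0=1$. Hence
$$
\psi_{\rm ML}(Y):=\text{the lexicographically first minimizer of }\mathsf d_H
$$
is a maximum likelihood decoder. Following [1], call $E$ *distinctive* for $x,y$ if $f_E(x)\ne f_E(y)$. Let $N(x,y)$ be the number of distinctive $d$-sets, and put
$$
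q(x,y)=P_x\big(\mathsf d_H(y)\le\mathsf d_H(x)\big).
$$

**Lemma 1.** *Let $\lambda=\kappa pN(x,y)$. Then $q(x,y)\le e^{-\lambda}$. If $\kappa p<1$ and $\mu=\lambda/(1-\kappa p)$, then also $q(x,y)\ge\frac12e^{-\mu-\sqrt{2\mu}}$.*

*Proof:* See Appendix A. ∎

**Lemma 2** (Finner [12]). *Let $g_1,\dots,g_r$ be nonnegative functions of finitely many independent, finite-valued random variables. Suppose that each variable is an argument of at most $d$ of the functions. Then*
$$
\mathbb E\prod_i g_i^{1/d}\le\prod_i(\mathbb Eg_i)^{1/d}.
$$

*Proof:* See Appendix B. ∎

Now take homogeneity measurements with fixed $d$. Since $\binom nd=\frac nd\binom{n-1}{d-1}$, the two hypotheses of Theorem 1 read $\Lambda\ge(1+\epsilon)\log n$ and $\Lambda\le(1-\epsilon)\log n$, where
$$
\Lambda=2^{2-d}\kappa p\binom{n-1}{d-1}.\tag{1}
$$
Among $a$ nodes labeled 0 and $b$ nodes labeled 1, the number of $(d-1)$-sets with a constant label is
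$$
h(a,b)=\binom a{d-1}+\binom b{d-1}=\binom{n-1}{d-1}\left[\Big(\frac an\Big)^{d-1}+\Big(\frac bn\Big)^{d-1}+O\Big(\frac1n\Big)\right],\tag{2}
$$
uniformly in $0\le a,b\le n$.

### A. Achievability proof

Fix any $x$. Since $\mathsf d_H(y)=\mathsf d_H(\bar y)$, an error of $\psi_{\rm ML}$ implies that $\mathsf d_H(y)\le\mathsf d_H(x)$ for some $y$ that differs from $x$ on a set $D$ of size $k\in[1,n/2]$.

Take a node of $D$ together with $d-1$ equally labeled nodes outside $D$. The resulting set is homogeneous under exactly one of $x$ and $y$. If $x$ has $a$ zeros and $b$ ones outside $D$, this gives
$$
N(x,y)\ge k\,h(a,b)\ge(1-o(1))\,k\,2^{2-d}\Big(1-\frac kn\Big)^{d-1}\binom{n-1}{d-1},\tag{3}
$$
uniformly in $x$ and $y$. The second step uses (2), convexity and $a+b=n-k\ge n/2$.

By (1), (3), Lemma 1 and $\binom nk\le(en/k)^k$, the union bound gives, for large $n$,
$$
P_e(\psi_{\rm ML})\le\sum_{1\le k\le n/2}r_k^{\,k},\qquad r_k:=\frac{en}{k}\,n^{-(1+\epsilon/2)(1-k/n)^{d-1}}.
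$$
For $k\le n/\log n$ we have $r_k\le n^{-\epsilon/2+o(1)}$. For the remaining $k$ we have $r_k\le e(\log n)\,n^{-2^{1-d}}$. Thus $\max_kr_k\to0$, and the sum tends to zero by comparison with a geometric series.

### B. Converse proof

Let $X$ be uniform on $\{0,1\}^n$. Under this prior, $\psi_{\rm ML}$ maximizes the probability of outputting $X$. Applying this to any decoder $\psi$ and to its complement gives
$$
1-P_e(\psi)\le\Pr(\psi(Y)=X)+\Pr\big(\overline{\psi(Y)}=X\big)\le2\Pr(\psi_{\rm ML}(Y)=X).\tag{4}
$$

Fix $x$. If $x_i=1$, then $x\oplus e_i$ precedes $x$ lexicographically. So $\psi_{\rm ML}(Y)=x$ forces the event
$$
G_i=\{\mathsf d_H(x\oplus e_i)>\mathsf d_H(x)\}.
$$
This event depends only on the $Y_E$ with $i\in E$. Hence each $Y_E$ affects at most $d$ of the events $G_i$. Lemma 2, applied to their indicators, yields
$$
P_x(\psi_{\rm ML}(Y)=x)\le\prod_{i:\,x_i=1}P_x(G_i)^{1/d}\le\exp\Big(-\frac1d\sum_{i:\,x_i=1}q(x,x\oplus e_i)\Big).\tag{5}
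$$

Call $x$ *balanced* if $\big||x|-n/2\big|\le n^{2/3}$. By Chebyshev's inequality, $X$ is balanced with probability $1-o(1)$. A set is distinctive for $x,x\oplus e_i$ exactly when it consists of $i$ and $d-1$ other nodes with a common label. So for balanced $x$ and $x_i=1$, (1) and (2) give
$$
\kappa pN(x,x\oplus e_i)=\kappa p\,h(n-|x|,|x|-1)=(1+o(1))\Lambda\le(1-\epsilon+o(1))\log n.
$$
Also $\kappa p\to0$ by (1), so Lemma 1 gives $q(x,x\oplus e_i)\ge n^{-1+\epsilon-o(1)}$. The right side of (5) is therefore at most $\exp(-n^{\epsilon-o(1)}/d)$, uniformly over balanced $x$. By (4), $\inf_\psi P_e(\psi)\to1$. ∎

## V. Proof of Theorem 2

The estimates in this section hold for all $2\le d\le n/2$, so we can reuse them in Sec. VI.

### A. Achievability proof

Let $k(x,y)=\min\{|x\oplus y|,\,n-|x\oplus y|\}$, and let $\pi(x,y)=N(x,y)/\binom nd$ be the fraction of distinctive sets.

**Lemma 3.** *For parity measurements, if $k=k(x,y)\ge1$, then*
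$$
\frac1{\pi(x,y)}\le\frac n{kd}+2.
$$

*Proof:* Let $D$ be the set on which $x$ and $y$ differ, so that $E$ is distinctive exactly when $|E\cap D|$ is odd. Fix $k$ disjoint pairs, each with one node in $D$ and one outside. Say that $E$ *splits* a pair if it contains exactly one of its nodes.

On the $d$-sets that split some pair, exchanging the two nodes of the first split pair is an involution that changes the parity of $|E\cap D|$. So exactly half of these sets are distinctive. If $R$ counts the pairs split by a uniform $d$-set, the Cauchy–Schwarz inequality gives
$$
\pi(x,y)\ge\frac12\Pr(R>0)\ge\frac{(\mathbb ER)^2}{2\,\mathbb ER^2}=\frac{ks}{2(1+(k-1)s')}.
$$
Here $s=\frac{2d(n-d)}{n(n-1)}$ is the probability that a given pair is split, and $s'=\frac{2(d-1)(n-d-1)}{(n-2)(n-3)}$ is that probability given that another pair is split. From $d\le n/2$ and $d(n-d)\le n^2/4$,
$$
\frac2s=\frac nd+\frac n{n-d}-\frac n{d(n-d)}\le\frac nd+2-\frac4n,
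$$
$$
\frac{s'}s=\Big(1-\frac{n-1}{d(n-d)}\Big)\frac{n(n-1)}{(n-2)(n-3)}\le1+\frac2{n(n-3)}.
$$
As $k-1\le n-3$, we obtain $k/\pi(x,y)\le2/s+2(k-1)s'/s\le n/d+2k$. ∎

Suppose that, for a fixed $\eta>0$ and an integer $K=K(n)\le n/2$,
$$
\kappa m\ge(1+\eta)\left(\frac{n\log n}d+2\log\binom nK\right).\tag{6}
$$
Let $k=k(x,y)\in[1,K]$. Then $\log\binom nk\le\min\{k\log n,\log\binom nK\}$, so Lemma 3 and (6) give
$$
\kappa pN(x,y)=\kappa m\,\pi(x,y)\ge(1+\eta)\log\binom nk.
$$
At most $2\binom nk$ vectors $y$ have $k(x,y)=k$. By Lemma 1 and the union bound,
$$
\max_xP_x\big(1\le k(x,\psi_{\rm ML}(Y))\le K\big)\le2\sum_{1\le k\le n/2}\binom nk^{-\eta}\to0.\tag{7}
$$
The limit follows by dominated convergence, since $\binom nk\ge(n/k)^k\ge2^k$.

Under the hypothesis of Theorem 2, (6) holds for large $n$ with $\eta=\epsilon/2$ and $K=\lfloor n/2\rfloor$, because $\log\binom nK\le n\log2$. Then (7) says that $P_e(\psi_{\rm ML})\to0$.

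### B. Converse proof

Inequalities (4) and (5) did not use the type of measurement. For parity, $N(x,x\oplus e_i)=\binom{n-1}{d-1}\ge n-1$, so
$$
\kappa pN(x,x\oplus e_i)=\frac{\kappa md}n\le(1-\epsilon)\log n\qquad\text{and}\qquad\kappa p\to0.
$$
Lemma 1 again bounds the right side of (5) by $\exp(-n^{\epsilon-o(1)}/d)$ for balanced $x$. Hence $\inf_\psi P_e(\psi)\to1$ whenever $d\le n^{\epsilon/2}$, and in particular for fixed $d$. ∎

## VI. Proof of Theorem 3

Put $C=(1-H(\theta))\log2$. Let $Q$ be the law of $Y$ when the sampled values are independent fair bits, and let $L_y=\log(P_y(Y)/Q(Y))$. Then $e^{L_y}$ is a product over the $d$-sets $E$. The factor of $E$ is $1$ if $Y_E=*$, is $2(1-\theta)$ if $Y_E=f_E(y)$, and is $2\theta$ otherwise.

Under $P_x$, the variable $L_x$ is a sum of $\binom nd$ i.i.d. terms, almost surely bounded by a constant, and its law does not depend on $x$. Its mean is $mC$ and its variance is $m(v-pC^2)$, where $v>0$ depends only on $\theta$.

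### A. Proof of the upper bound

By passing to subsequences, we may assume that $d$ is constant or that $d\to\infty$. The first case is Theorem 2.

In the second case, take $K=\lfloor n/\sqrt d\rfloor$. Then $\log\binom nK=o(n)=o(\kappa m)$, so (6) holds with $\eta=\epsilon/2$ for large $n$. By (7), it remains to exclude outputs $y$ with $k(x,y)>K$.

For such $y$, Lemma 3 gives $1-2\pi(x,y)\le1/\sqrt d$. Put $\sigma=(1-2\theta)^2\le1$. Under $P_x$, the factor of $E$ in $e^{L_y}$ has mean $1-p\sigma$ if $E$ is distinctive and $1+p\sigma$ otherwise. Hence
$$
\mathbb E_xe^{L_y}\le e^{m\sigma(1-2\pi(x,y))}\le e^{m/\sqrt d}.
$$
If $\psi_{\rm ML}(Y)=y$, then $L_y\ge L_x$. With $\tau=mC/(1+\epsilon/2)$, Markov's inequality and the union bound give
$$
P_x\big(k(x,\psi_{\rm ML}(Y))>K\big)\le P_x(L_x<\tau)+2^ne^{m/\sqrt d-\tau}.
$$
The first term is $O(1/m)$ by Chebyshev's inequality. The second is $e^{-\Omega(m)}$, because $n\log2\le mC/(1+\epsilon)$ and $d\to\infty$. Both bounds are uniform in $x$.

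### B. Proof of the lower bound

First suppose that $m\le n/(1-H(\theta))$. A decoder can discard samples at random, so increasing $p$ cannot increase $\inf_\psi P_e(\psi)$. We may therefore assume that $mC=n\log2$, and then $p=O(1/n)$.

Put $\tau=n\log2-\log n$. On the event $L_x\le\tau$ we have $P_x(Y)\le e^\tau Q(Y)$, so every $\psi$ satisfies
$$
1-P_e(\psi)\le2^{-n}\sum_x\Big[P_x(L_x>\tau)+e^\tau Q\big(\psi(Y)\in\{x,\bar x\}\big)\Big]=P_0(L_0>\tau)+\frac2n,
$$
where $0$ denotes the all-zero vector. Here $L_0$ has mean $\tau+\log n$, variance $\Theta(n)$ and bounded independent summands. The Lindeberg central limit theorem gives $P_0(L_0>\tau)\to1/2$, as required.

Now suppose that $m\le(1-\epsilon)\frac{n\log n}{d\kappa}$. For those $n$ with $d\le n^{\epsilon/2}$, Sec. V-B applies. For the others, $m=o(n)$ and the case just treated applies. ∎

## VII. Conclusion

We have derived the fixed-$d$ limits of [1] from a two-sided estimate for one likelihood comparison. Above the limit, the comparisons are combined by the union bound. Below it, they are combined by Hölder's inequality. The same estimates, together with classical channel coding arguments, give the sharp parity limit for all $2\le d\le n/2$.

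Inequality (5) uses only that the measurements are independent and that each involves at most $d$ labels, so it may shorten converses for other block models. Two questions are not treated here: the homogeneity limit for growing $d$, and efficient decoding of noisy parity measurements near the limit.

## References

[1] K. Ahn, K. Lee, and C. Suh, "Community recovery in hypergraphs," arXiv:1709.03670, 2017. Theorem numbers refer to this version.

[2] E. Abbe, A. S. Bandeira, A. Bracher, and A. Singer, "Decoding binary node labels from censored edge measurements: Phase transition and efficient recovery," *IEEE Trans. Netw. Sci. Eng.*, 2014.

[3] B. Hajek, Y. Wu, and J. Xu, "Achieving exact cluster recovery threshold via semidefinite programming: Extensions," *IEEE Trans. Inf. Theory*, 2016.

[4] E. Abbe, A. S. Bandeira, and G. Hall, "Exact recovery in the stochastic block model," *IEEE Trans. Inf. Theory*, 2016.

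[5] E. Abbe, "Community detection and stochastic block models," arXiv:1703.10146.

[6] K. Ahn, K. Lee, and C. Suh, "Hypergraph spectral clustering in the weighted stochastic block model," arXiv:1805.08956.

[7] M. Yuan, B. Zhao, and X. Zhao, "Community detection in censored hypergraph," arXiv:2111.03179.

[8] C. Kim, A. S. Bandeira, and M. X. Goemans, "Stochastic block model for hypergraphs: Statistical limits and a semidefinite programming approach," arXiv:1807.02884.

[9] Q. Zhang and V. Y. F. Tan, "Exact recovery in the general hypergraph stochastic block model," arXiv:2105.04770.

[10] D. Kim and H. W. Chung, "Binary classification with XOR queries: Fundamental limits and an efficient algorithm," arXiv:2001.11775.

[11] A. M. Kakhaki et al., "Capacity achieving linear codes with random binary sparse generating matrices over the binary symmetric channel," in *Proc. IEEE ISIT*, 2012.

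[12] H. Finner, "A generalization of Hölder's inequality and some probability inequalities," *Ann. Probab.*, vol. 20, no. 4, pp. 1893–1901, 1992.

[13] D. Gavinsky, S. Lovett, M. Saks, and S. Srinivasan, "A tail bound for read-$k$ families of functions," *Random Structures & Algorithms*, 2015.

[14] I. Dumitriu, M. Ju, and H.-X. Wang, "Majority dynamics on assortative sparse stochastic block models," arXiv:2607.24652.

[15] C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels. I," *Information and Control*, 1967.

[16] A. Y. Zhang and H. H. Zhou, "Minimax rates of community detection in stochastic block models," *Ann. Statist.*, 2016.

[17] C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control*, 1957.

[18] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, 1994.

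## Appendix: Proofs of Lemmas

### A. Proof of Lemma 1

Write $N=N(x,y)$ and $\rho=1-\kappa p$. We have $\rho^N\le e^{-\lambda}$. When $\rho>0$ we also have $\rho^N\ge e^{-\mu}$, since $\log\rho\ge1-1/\rho$. If $\theta=0$, then $q(x,y)=\rho^N$ and we are done.

Let $\theta>0$. Under $P_x$, the difference $S=\mathsf d_H(y)-\mathsf d_H(x)$ is a sum of $N$ independent steps, equal to $+1,0,-1$ with probabilities $p(1-\theta),\,1-p,\,p\theta$. Let $T$ be a sum of $N$ independent symmetric steps, equal to each of $\pm1$ with probability $p\sqrt{\theta(1-\theta)}/\rho$ and to $0$ with probability $(1-p)/\rho$.

Put $t=\frac12\log\frac{1-\theta}\theta>0$. A step of $S$ takes the value $j$ with $\rho e^{tj}$ times the probability that a step of $T$ does. Therefore
$$
q(x,y)=\rho^N\,\mathbb E\big[e^{tT}\,\mathbb I\{T\le0\}\big].
$$
The expectation is at most 1, which proves the upper bound. By the symmetry of $T$ and Jensen's inequality, it is at least
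$$
\tfrac12\,\mathbb Ee^{-t|T|}\ge\tfrac12e^{-t\,\mathbb E|T|}\ge\tfrac12e^{-\sqrt{t^2\,\mathbb ET^2}}.
$$
Finally, $\kappa=4\sqrt{\theta(1-\theta)}\,\sinh^2(t/2)\ge t^2\sqrt{\theta(1-\theta)}$, so
$$
t^2\,\mathbb ET^2=\frac{2Np\,t^2\sqrt{\theta(1-\theta)}}\rho\le2\mu.\qquad∎
$$

### B. Proof of Lemma 2

Let $\mathbb E_j$ denote averaging over the $j$th variable alone. Then
$$
\mathbb E_j\prod_ig_i^{1/d}\le\prod_i(\mathbb E_jg_i)^{1/d}.
$$
Indeed, the factors that do not involve this variable are the same on both sides. At most $d$ factors remain. After padding them with ones, the claim is Hölder's inequality for $d$ functions with all exponents equal to $d$.

The functions $\mathbb E_jg_i$ again satisfy the hypothesis of the lemma. Averaging over the variables one at a time completes the proof. ∎
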